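\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A maximum principle for capillary cones]{A maximum principle for capillary cones\\ with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pacati, Tortone and Velichkov: an $n$-dimensional minimizing capillary cone is flat if the mean curvature of its free boundary is non-negative and $n\le 4$, or non-positive and $n\le 6$.

The proof is a computation at one point of the link, where a power of the curvature divided by the first Jacobi eigenfunction is maximal. Only the largest and the smallest principal curvatures enter, and the borderline dimensions need no separate argument.
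\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n+1}_+:=\{x_{n+1}>0\}$ and $\theta\in(0,\pi)$. The capillary energy of a set $E\subset\R^{n+1}_+$ of locally finite perimeter is
$$
\mathcal F_\theta(E):=\mathcal H^n(\partial^*E\cap\R^{n+1}_+)-\cos(\theta)\,\mathcal H^n(\partial^*E\cap\{x_{n+1}=0\}).
$$
Suppose that $E$ is a cone and minimizes $\mathcal F_\theta$ under compactly supported perturbations. The closure $M$ of $\partial^*E\cap\R^{n+1}_+$, assumed non-empty, is then called a \emph{minimizing capillary cone}, and $\partial M:=M\cap\{x_{n+1}=0\}$ is its \emph{free boundary}. The cone is \emph{flat} if it is a half-hyperplane. Such cones model the singularities of a liquid drop along the wall of its container.

\subsection{The free boundary and its mean curvature}
A point of $M$ is \emph{regular} if $M$ is a smooth hypersurface, possibly with boundary, near it. Let $\nu$ be the unit normal of $M$ pointing out of $E$. At a regular point of $\partial M$, let $\eta$ be the outer conormal of $M$, and let $\overline\nu$ be the unit normal of $\partial M$ in the wall pointing out of the wetted region. The regular part of $M$ is minimal, and Young's law gives
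\begin{equation}\label{e:frame}
\nu=\sin(\theta)\,\overline\nu+\cos(\theta)\,e_{n+1},\qquad \eta=\cos(\theta)\,\overline\nu-\sin(\theta)\,e_{n+1}.
\end{equation}
The mean curvature of the free boundary is $H_{\partial M}:=-\dv_{\partial M}\overline\nu$, and hypotheses on it always refer to regular points.

Passing to the complement of $E$ replaces $\theta$ by $\pi-\theta$ and $H_{\partial M}$ by $-H_{\partial M}$. Following \cite{ptv}, we use this symmetry to make the angle non-obtuse, and we read the sign of $H_{\partial M}$ after doing so. Thus, throughout the paper,
$$
\theta\in(0,\pi/2].
$$

\subsection{Regularity of the free boundary}\label{s:regularity}
We take the following classical facts about a minimizing capillary cone $M$ for granted.
\begin{enumerate}
\item[(R1)] If $n\le6$, every point of $M\cap\R^{n+1}_+$ is regular \cite{simons,maggi}.
\item[(R2)] If $n\le2$, then $M$ is flat \cite{taylor}.
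\item[(R3)] If $x_0\in\partial M\setminus\{0\}$, then along some sequence $r_j\to0$ the sets $(E-x_0)/r_j$ converge locally to a cylinder. Up to a rotation fixing $e_{n+1}$, its interface is $\R\times M'$, where $M'$ is a minimizing capillary cone of dimension $n-1$ with the same angle. Near each regular point of $\R\times M'$, the hypersurfaces $(M-x_0)/r_j$ are eventually regular and converge smoothly.
\end{enumerate}
Fact (R3) is the usual step in Federer's dimension reduction. It follows from the compactness and $\varepsilon$-regularity theorems of \cite{dpm}, the monotonicity formula of \cite{kt}, and Schauder estimates; see also \cite[Section 1]{cel}.

Chodosh, Edelen and Li \cite{cel} proved flatness for $n=3$, for $n=4$ with $\theta$ small, and for $n\le6$ with $\theta$ near $\pi/2$. Pacati, Tortone and Velichkov \cite{ptv} replaced the restrictions on the angle by a sign condition on $H_{\partial M}$. Wang and Zhang \cite{wz} later removed that condition for $n=4$. When $|\cos(\theta)|>1/3$, they do so by showing that $H_{\partial M}$ has a sign and then applying \cite{ptv}. Singular minimizing cones for $n\ge7$ and suitable angles were constructed by Firester, Tsiamis and Wang \cite{ftw}.

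\subsection{Main results}
Our purpose is to give a simpler proof of the main theorem of \cite{ptv}.

\begin{theorem}[Pacati--Tortone--Velichkov]\label{t:main}
A minimizing capillary cone $M\subset\R^{n+1}$ is flat in each of the following cases:
\begin{enumerate}
\item $H_{\partial M}\ge0$ and $n\le4$;
\item $H_{\partial M}\le0$ and $n\le6$.
\end{enumerate}
\end{theorem}

We deduce it from a statement about stable cones, which also covers the axially symmetric free boundaries treated in \cite{ptv}.

\begin{theorem}\label{t:stable}
Let $M$ be a stable capillary cone, regular outside the origin, with link $\Sigma:=M\cap\mathbb S^n$. Then $\Sigma$ is totally geodesic in each of the following cases:
\begin{enumerate}
\item[(i)] $3\le n\le6$, and at each point of $\partial\Sigma$ either $H_{\partial M}\le0$ or $\partial\Sigma$ is umbilical in $\mathbb S^{n-1}$;
\item[(ii)] $n=4$ and $H_{\partial M}\ge0$.
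\end{enumerate}
\end{theorem}

When $n=3$, the boundary $\partial\Sigma$ is a curve, so the hypothesis in (i) always holds.

\subsection{Strategy and comparison with the original proof}
Let $a$ and $-b$ be the largest and the smallest principal curvatures of $\Sigma$, and let $\phi>0$ be the first Jacobi eigenfunction. We examine a maximum point of $c^\alpha/\phi$, where
$$
c=a,\quad\alpha=\frac{n-2}{n-1}\quad\text{in case (i)},\qquad\quad
c=\frac{(a+b)^3}{ab},\quad\alpha=\frac13\quad\text{in case (ii)}.
$$

The proof in \cite{ptv} adapts the method of Jerison and Savin \cite{js} for the one-phase Bernoulli problem, and uses a piecewise quadratic function of all the principal curvatures. It requires second derivatives of functions of eigenvalues, a Simons inequality for such functions, a regularization at their zeros, a constrained optimization for each sign of $H_{\partial M}$, and an analysis of equality for $n=4$ and $n=6$. None of these steps occurs here, for three reasons.
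\begin{itemize}
\item At the maximum point, $c$ can be replaced by a smooth function touching it from below, so no eigenvalue is differentiated.
\item For the two competitors above, the boundary inequality reduces to the ordering of the eigenvalues and the vanishing of their sum.
\item We keep a positive term of the Simons identity that is discarded in \cite{ptv}. It makes the final inequality strict.
\end{itemize}

The plan of pairing an interior inequality with a boundary inequality, and both exponents $\alpha$, come from \cite{js,ptv}, which build on \cite{simons,ssy}. The identities of Lemma~\ref{l:boundary} appear in coordinates in \cite{ptv}; see also \cite[Appendix C]{lzz}. Lemma~\ref{l:interior} is the counterpart, for the top eigenvalue, of the interior inequalities of \cite{js,ptv}. Its proof uses Calabi's support functions \cite{calabi} and an idea from Andrews' version of the tensor maximum principle \cite{andrews}, namely to optimize the derivative of an extended eigenvector. Dividing by a positive supersolution is classical \cite{pw}. What we add is the choice of the two competitors and the resulting pointwise argument.

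\subsection{Plan of the paper}
Section~\ref{s:stable} contains the boundary identities and a pointwise stability criterion. In Section~\ref{s:largest} we apply the criterion to $a$ and obtain Theorem~\ref{t:stable}(i). In Section~\ref{s:general} we prove Theorem~\ref{t:stable}(ii) and then Theorem~\ref{t:main}.

\section{Stable capillary cones}\label{s:stable}

Until Section~\ref{s:proof}, $M$ is a cone of dimension $n\ge3$ which is regular outside the origin, is minimal, and satisfies \eqref{e:frame}. Its second fundamental form is $A(X,Y):=D_X\nu\cdot Y$; this sign is opposite to the one in \cite{ptv}. We also assume that $M$ is \emph{stable}, that is,
\begin{equation}\label{e:stability}
\int_M\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)\ge\cot(\theta)\int_{\partial M}A(\eta,\eta)\,\varphi^2
\qquad\text{for all }\varphi\in C^\infty_c(\R^{n+1}\setminus\{0\}).
\end{equation}
Minimizing cones that are regular outside the origin are stable \cite{rs}, \cite[Section 2.2]{cel}.

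\subsection{The link and its boundary}
The link $\Sigma$ is a compact minimal hypersurface of $\mathbb S^n$ with boundary, of dimension
$$
m:=n-1.
$$
Its second fundamental form is the restriction of $A$, and its outer conormal is $\eta$. From now on $\nabla$ and $\Delta$ are those of $\Sigma$, and $\Sigma$ includes its boundary. We use the Codazzi equations and the Simons identity \cite{simons}:
\begin{equation}\label{e:simons}
\nabla A\text{ is totally symmetric},\qquad \tr A=0,\qquad \Delta A=(m-|A|^2)A .
\end{equation}
In particular $\dv A=0$. On $\partial\Sigma$ we write $\mu:=A(\eta,\eta)$.

\begin{lemma}\label{l:boundary}
At each point of $\partial\Sigma$, the vector $\eta$ is an eigenvector of $A$ with eigenvalue $\mu=\sin(\theta)H_{\partial M}$. If $v\perp\eta$ is a unit eigenvector with eigenvalue $\lambda$, then
\begin{equation}\label{e:tangential}
(\nabla_\eta A)(v,v)=\cot(\theta)\,\lambda(\mu-\lambda).
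\end{equation}
Moreover,
\begin{equation}\label{e:normal}
(\nabla_\eta A)(\eta,\eta)=\cot(\theta)\,|A|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be tangent to $\partial\Sigma$. Differentiating \eqref{e:frame} gives
$$
AX=\sin(\theta)D_X\overline\nu,\qquad D_X\eta=\cos(\theta)D_X\overline\nu .
$$
The vector $D_X\overline\nu$ is tangent to $\partial\Sigma$. Hence $A\eta=\mu\eta$ and $\nabla_X\eta=\cot(\theta)AX$. Taking the trace of the first formula along $\partial\Sigma$ gives $-\mu=-\sin(\theta)H_{\partial M}$.

Next, differentiate $(A-\mu)\eta=0$ in the direction $v$ and take the scalar product with $v$:
$$
(\nabla_vA)(\eta,v)+\cot(\theta)\,\lambda(\lambda-\mu)=0 .
$$
By the Codazzi equations, this is \eqref{e:tangential}. Finally, sum \eqref{e:tangential} over an orthonormal eigenbasis of $T\partial\Sigma$. The eigenvalues add up to $-\mu$, so the result is $-\cot(\theta)|A|^2$. Since $\nabla_\eta A$ is trace-free, \eqref{e:normal} follows.
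\end{proof}

\subsection{A pointwise stability criterion}
We say that $h$ \emph{supports} a function $c$ at $x_0\in\Sigma$ if $h$ is smooth in a neighborhood of $x_0$ in $\Sigma$, $h\le c$ there, and $h(x_0)=c(x_0)$.

\begin{proposition}\label{p:criterion}
Let $\alpha\in(0,1)$ satisfy
\begin{equation}\label{e:alpha}
\alpha\ge1-\frac2m,\qquad \alpha m\ge\frac{(m-1)^2}4 .
\end{equation}
Let $c\ge0$ be a continuous function on $\Sigma$ that vanishes exactly where $A$ does. Suppose that at every $x_0\in\{c>0\}$ it has a support function $h$ such that
\begin{align}
\Delta h&\ge(m-|A|^2)h+\frac2m\frac{|\nabla h|^2}{h}&&\text{at }x_0,\tag{I}\label{e:I}\\
\alpha\,\partial_\eta h&\le\cot(\theta)\,\mu h&&\text{at }x_0,\text{ if }x_0\in\partial\Sigma.\tag{B}\label{e:B}
\end{align}
Then $A\equiv0$.
\end{proposition}

\begin{proof}
Test \eqref{e:stability} with $\zeta(|x|)f(x/|x|)$, where $\zeta\in C_c^\infty(0,\infty)$. The infimum of $\int(\zeta')^2r^{m}\,dr\big/\int\zeta^2r^{m-2}\,dr$ is the Hardy constant $(m-1)^2/4$. Therefore
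$$
\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)-\cot(\theta)\int_{\partial\Sigma}\mu f^2\ge-\frac{(m-1)^2}4\int_\Sigma f^2
$$
for every smooth $f$ (compare \cite[Proposition 3.1]{cel}). On each component of $\Sigma$, take a first eigenfunction of the quadratic form on the left. This gives a function $\phi$, smooth and positive up to the boundary, with
$$
\Delta\phi+|A|^2\phi\le\frac{(m-1)^2}{4}\,\phi\quad\text{in }\Sigma,\qquad
\partial_\eta\phi=\cot(\theta)\,\mu\phi\quad\text{on }\partial\Sigma .
$$

Suppose that $A\not\equiv0$, and let $x_0$ be a maximum point of $c^\alpha/\phi$. Then $A(x_0)\ne0$. If $h$ is the support function at $x_0$, then
$$
G:=\alpha\log h-\log\phi
$$
has a local maximum at $x_0$. We claim that $\nabla G=0$ and $\Delta G\le0$ there. This is clear if $x_0$ is interior. If $x_0\in\partial\Sigma$, the tangential derivatives of $G$ vanish and $\partial_\eta G\ge0$, while \eqref{e:B} says that $\partial_\eta G\le0$. So $\nabla G=0$. By Taylor's formula $\nabla^2G(X,X)\le0$ for all inward vectors $X$, hence for all $X$, and the claim follows.

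At $x_0$ we thus have $\nabla\phi/\phi=\alpha\nabla h/h$. Using \eqref{e:I}, we find
\begin{align*}
0\ge\Delta G&=\alpha\frac{\Delta h}{h}-\frac{\Delta\phi}{\phi}+\alpha(\alpha-1)\frac{|\nabla h|^2}{h^2}\\
&\ge(1-\alpha)|A|^2+\Big(\alpha m-\frac{(m-1)^2}4\Big)+\alpha\Big(\alpha-1+\frac2m\Big)\frac{|\nabla h|^2}{h^2}.
\end{align*}
The first term is positive, and the other two are non-negative by \eqref{e:alpha}. This is a contradiction.
\end{proof}

\section{The largest principal curvature}\label{s:largest}

Let $a$ and $b$ be the largest eigenvalues of $A$ and $-A$, respectively. Both are continuous. Since $\tr A=0$, both are positive wherever $A\neq0$.

\subsection{Interior inequality}

\begin{lemma}\label{l:interior}
Let $x_0\in\Sigma$ with $A(x_0)\ne0$, and let $v$ be any unit eigenvector of $A(x_0)$ with eigenvalue $a(x_0)$. Then $a$ has a support function $h$ at $x_0$ that satisfies \eqref{e:I} and
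\begin{equation}\label{e:gradient}
\partial_Xh=(\nabla_XA)(v,v)\qquad\text{for all }X\in T_{x_0}\Sigma .
\end{equation}
The same is true with $(A,a)$ replaced by $(-A,b)$.
\end{lemma}

\begin{proof}
Fix $\xi\in T_{x_0}\Sigma$, to be chosen below. Extend $v$ to a smooth unit vector field $V$ such that, at $x_0$,
$$
\nabla_XV=(X\cdot v)\,\xi-(\xi\cdot v)\,X .
$$
This is possible because the right-hand side is linear in $X$ and orthogonal to $v$. The function $h:=A(V,V)$ supports $a$ at $x_0$.

Put $T:=a(x_0)\,\mathrm{Id}-A$, so that $h=a(x_0)-T(V,V)$ and $\nabla T=-\nabla A$. At $x_0$ we have $Tv=0$, $T\ge0$ and $\tr T=mh$. Since $Tv=0$, differentiating once gives \eqref{e:gradient}; in particular $\nabla h(x_0)$ does not depend on $\xi$. Differentiating twice gives, in an orthonormal basis at $x_0$,
$$
\Delta h=(\Delta A)(v,v)+4\sum_k(\nabla_kA)(\nabla_kV,v)-2\sum_kT(\nabla_kV,\nabla_kV).
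$$
By \eqref{e:simons}, the first term is $(m-|A|^2)h$, and
$$
\sum_k(\nabla_kA)(\nabla_kV,v)=(\nabla_vA)(\xi,v)-(\xi\cdot v)(\dv A)(v)=\xi\cdot\nabla h .
$$
Writing $\xi^\perp:=\xi-(\xi\cdot v)v$, we also have
$$
\sum_kT(\nabla_kV,\nabla_kV)=T(\xi^\perp,\xi^\perp)+(\xi\cdot v)^2\tr T\le|\xi|^2\tr T=mh|\xi|^2 .
$$
Hence
$$
\Delta h\ge(m-|A|^2)h+4\,\xi\cdot\nabla h-2mh|\xi|^2,
$$
and the choice $\xi=\nabla h/(mh)$ gives \eqref{e:I}. We have used only \eqref{e:simons}, which also holds for $-A$.
\end{proof}

\subsection{Boundary inequality}

\begin{proof}[Proof of Theorem~\ref{t:stable}(i)]
We apply Proposition~\ref{p:criterion} with $c=a$ and $\alpha=(m-1)/m$. Condition \eqref{e:alpha} holds because $2\le m\le5$. Lemma~\ref{l:interior} provides $h$ and \eqref{e:I}. It remains to check \eqref{e:B} at a point of $\partial\Sigma$ where $A\ne0$.

Suppose first that $\mu\le0$. Then $\mu<a$, so $v\perp\eta$. The $m-1$ eigenvalues of $A$ on $T\partial\Sigma$ add up to $-\mu$, so $a\ge-\mu/(m-1)$. By \eqref{e:gradient} and \eqref{e:tangential},
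$$
\frac{\partial_\eta h}{h}=\cot(\theta)(\mu-a)\le\frac m{m-1}\cot(\theta)\,\mu .
$$

If $\mu>0$, then $\partial\Sigma$ is umbilical at the point. Since $A=\sin(\theta)D\overline\nu$ on $T\partial\Sigma$, the same $m-1$ eigenvalues all equal $-\mu/(m-1)$. Thus $a=\mu$, we may take $v=\eta$, and \eqref{e:normal} gives
\[
\frac{\partial_\eta h}{h}=\cot(\theta)\frac{|A|^2}{\mu}=\frac m{m-1}\cot(\theta)\,\mu .\qedhere
\]
\end{proof}

\section{Non-negative mean curvature and the main theorem}\label{s:general}

\subsection{The competitor}
Let $n=4$, so that $m=3$. The eigenvalues of $A$ are $a\ge b-a\ge-b$. In particular,
\begin{equation}\label{e:order}
2a-b\ge0,\qquad 2b-a\ge0 .
\end{equation}
For $s,t>0$, define
$$
F(s,t):=\frac{(s+t)^3}{st}=3(s+t)+\frac{s^2}{t}+\frac{t^2}{s}.
$$
This function is one-homogeneous, and the second expression shows that it is convex. Set $c:=F(a,b)$ where $A\neq0$, and $c:=0$ elsewhere. By \eqref{e:order} we have $c\le5(a+b)$, so $c$ is continuous.

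Fix $x_0\in\Sigma$ with $A(x_0)\ne0$. Let $h_1$ and $h_2$ be support functions of $a$ and $b$ at $x_0$ given by Lemma~\ref{l:interior}. Let $(p,q)$ be the gradient of $F$ at $(a(x_0),b(x_0))$. Differentiating $\log F$, we find that at $x_0$
\begin{equation}\label{e:pq}
\frac pc=\frac{2a-b}{a(a+b)}\ge0,\qquad \frac qc=\frac{2b-a}{b(a+b)}\ge0 .
\end{equation}
Define $h:=ph_1+qh_2$, with $p$ and $q$ constant. By convexity and homogeneity of $F$,
$$
h\le pa+qb\le F(a,b)=c
$$
near $x_0$, with equality at $x_0$. So $h$ supports $c$. It also satisfies \eqref{e:I}, because $h_1$ and $h_2$ do and, by the Cauchy--Schwarz inequality,
$$
\frac{|\nabla h|^2}{h}\le p\,\frac{|\nabla h_1|^2}{h_1}+q\,\frac{|\nabla h_2|^2}{h_2}.
$$

\subsection{The boundary inequality}

\begin{proof}[Proof of Theorem~\ref{t:stable}(ii)]
We apply Proposition~\ref{p:criterion} with this $c$ and with $\alpha=1/3$, which satisfies \eqref{e:alpha} for $m=3$. Only \eqref{e:B} remains to be checked, so let $x_0\in\partial\Sigma$.

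Since $\mu\ge0>-b$, the eigenvector defining $h_2$ is orthogonal to $\eta$. By \eqref{e:gradient} for $-A$ and \eqref{e:tangential}, we have $\partial_\eta h_2=\cot(\theta)\,b(\mu+b)$. Then \eqref{e:pq} gives
\begin{equation}\label{e:dh}
\frac{\partial_\eta h}{h}=\frac{2a-b}{a+b}\,\frac{\partial_\eta h_1}{a}+\cot(\theta)\,\frac{2b-a}{a+b}\,(\mu+b).
\end{equation}

If $\mu<a$, then $\mu$ is the middle eigenvalue $b-a$, and the eigenvector defining $h_1$ is orthogonal to $\eta$. So $\partial_\eta h_1=\cot(\theta)\,a(\mu-a)$, and \eqref{e:dh} becomes
$$
\frac{\partial_\eta h}{h}=\cot(\theta)\big(\mu+2(b-a)\big)=3\cot(\theta)\,\mu .
$$

If $\mu=a$, we define $h_1$ with $v=\eta$. Then $\partial_\eta h_1=\cot(\theta)|A|^2$ by \eqref{e:normal}. Since $b-a\le a$,
$$
|A|^2=2a^2+2b(b-a)\le2a(a+b).
$$
Hence \eqref{e:dh} and \eqref{e:order} give
$$
\frac{\partial_\eta h}{h}\le\cot(\theta)\big(2(2a-b)+(2b-a)\big)=3\cot(\theta)\,\mu .
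$$
In both cases \eqref{e:B} holds.
\end{proof}

\begin{remark}[Where $F$ comes from]
Requiring equality in \eqref{e:B}, with $\alpha=1/3$, whenever $\mu$ is the middle eigenvalue gives one linear equation for $p/c$ and $q/c$. Euler's identity gives a second one. Their solution is \eqref{e:pq}, which integrates to $F$.
\end{remark}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:proof}
We prove each of (1) and (2) by induction on $n$. The case $n\le2$ is (R2), so let $n\ge3$.

Take $x_0\in\partial M\setminus\{0\}$ and let $M'$ be as in (R3). The sign of $H_{\partial M}$ is preserved by rescaling and by smooth convergence, so $M'$ satisfies the same sign condition as $M$. By induction $M'$ is flat. Then (R3), applied at the origin of $\R\times M'$, shows that $x_0$ is a regular point of $M$. Together with (R1), this proves that $M$ is regular outside the origin, and hence stable.

Now Theorem~\ref{t:stable} applies: we use part (i) if $n=3$ or $H_{\partial M}\le0$, and part (ii) if $n=4$ and $H_{\partial M}\ge0$. Each component of $\Sigma$ is therefore one half of a great sphere, bounded by a great $(n-2)$-sphere of $\mathbb S^{n-1}$. Any two such boundaries intersect, since $n\ge3$. As $\Sigma$ is embedded, it has only one component, and $M$ is a half-hyperplane.\qed

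\begin{thebibliography}{99}

\bibitem{andrews} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{calabi} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{cel} O.~Chodosh, N.~Edelen, C.~Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inven. Anal. (2025), Paper No.~2, 27 pp.

\bibitem{dpm} G.~De Philippis, F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568.

\bibitem{ftw} B.~Firester, R.~Tsiamis, Y.~Wang, \emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem{js} D.~Jerison, O.~Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. \textbf{25} (2015), 1240--1257.

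\bibitem{kt} T.~Kagaya, Y.~Tonegawa, \emph{A fixed contact angle condition for varifolds}, Hiroshima Math. J. \textbf{47} (2017), 139--153.

\bibitem{lzz} C.~Li, X.~Zhou, J.~J.~Zhu, \emph{Min-max theory for capillary surfaces}, arXiv:2111.09924.

\bibitem{maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{ptv} A.~Pacati, G.~Tortone, B.~Velichkov, \emph{Some remarks on singular capillary cones with free boundary}, arXiv:2502.07697.

\bibitem{pw} M.~H.~Protter, H.~F.~Weinberger, \emph{Maximum principles in differential equations}, Prentice-Hall, 1967.

\bibitem{rs} A.~Ros, R.~Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. \textbf{178} (1997), 345--361.

\bibitem{ssy} R.~Schoen, L.~Simon, S.-T.~Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

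\bibitem{simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{taylor} J.~E.~Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations \textbf{2} (1977), 323--357.

\bibitem{wz} G.~Wang, X.~Zhang, \emph{Regularity of stable capillary minimal hypersurfaces}, arXiv:2605.20964.

\end{thebibliography}

\end{document}
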